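\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\ep}{\epsilon}
\newcommand{\cA}{{\cal A}}
\newcommand{\cL}{{\cal L}}
\newcommand{\pa}{\partial}
\newcommand{\Tr}{{\rm Tr}\,}

\begin{document}

\begin{titlepage}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\vspace{1.5cm}
\begin{center}
{\LARGE A Note on Supersymmetry and\\[2mm] Noncommutative Gauge Groups\par}
\vskip3cm
{\bf Abstract}
\end{center}
We study all local $N=1$ supersymmetric deformations of a four-dimensional
gauge theory by a constant antisymmetric tensor $\Theta$.
No $*$ product is assumed, and the gauge and supersymmetry transformations
may receive arbitrary nonlinear corrections.
We classify, to all orders in $\Theta$, the on-shell couplings of a gauge
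boson to two charged bosons.
The gauge algebra splits into Moyal $U(N)$ factors with fundamental,
anti-fundamental, adjoint and bi-fundamental matter, Poisson factors, each of
which needs a photon under which nothing is charged, and an undeformed factor.
The restriction on noncommutative gauge groups, which the Seiberg-Witten map
evades in the absence of supersymmetry, is thus restored by supersymmetry.
In particular these couplings cannot be deformed for a semisimple group or for
the minimal supersymmetric standard model.
We also construct a supersymmetric action of the Poisson type for
$G\times U(1)$, with any group $G$ and any matter representation of $G$.
\end{titlepage}

\baselineskip=0.65cm

Noncommutative gauge theories describe D-branes in a constant $B$ field
\cite{SeWi}, and much of their interest lies in the supersymmetric case.
The $N=1$ actions were constructed by Terashima \cite{Te} and by Ferrara and
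Lled\'o \cite{FeLl}, who used the $*$ product in ordinary superspace.
It was also argued in \cite{Te} that the gauge group has to be a product of
$U(N)$'s, and that the matter has to be fundamental, anti-fundamental, adjoint
or bi-fundamental.
That argument, like the related ones in \cite{Ha,Ma,CPST}, assumes that the
gauge transformation is the usual one with $*$ products inserted.

Without this assumption the restriction fails.
The Seiberg-Witten map gives an action, local at each order in $\Theta$, for
any gauge group and any representation \cite{JMSSW,BBG}, and a noncommutative
standard model has been built in this way \cite{CJSWW}.
(See \cite{CPST2} for an additional requirement under which the restriction on
the matter survives the map.)

The supersymmetric version of this construction is less well understood.
The map for superfields is not local \cite{Mi,MaTa}.
The map for component fields is local, and for $U(N)$ it turns supersymmetry
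into a nonlinear symmetry \cite{PuWu,MaTa}.
The $SU(N)$ model obtained by deleting the $U(1)$ fields was studied in
\cite{MaTa2}.
These works concern particular maps and particular actions.
They leave open whether some other choice of the higher order terms, with some
other nonlinear transformations, gives a supersymmetric noncommutative theory
for $SU(N)$ or for the standard model group.

In this note we answer this question by classifying the gauge couplings of all
local supersymmetric deformations.
We work with on-shell amplitudes, so that nothing depends on a choice of
fields.
We find that the list of \cite{Te}, and the Moyal form of its vertices, follow
from supersymmetry, with one further possibility.
This is a Poisson deformation which requires a photon without charged matter,
and we construct an action for it.

We use several known ideas.
For Lorentz invariant theories, the Jacobi identity of cubic couplings was
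related to four-point amplitudes in \cite{Po,Ba}, and it was shown in
\cite{BSYV} to follow from supersymmetry.
That the Moyal vertex satisfies this identity is discussed in \cite{Mo}.
The uniqueness of the Moyal bracket for one field is known \cite{Fl,TzDi},
deformations of current algebras of simple type were studied in \cite{LeRo},
and the assembly of a bracket and a symmetric product into an associative
product goes back at least to \cite{GrPe}.
What we add is the derivation of the Jacobi identity for an arbitrary
$\Theta$ dependent theory, its solution for an arbitrary compact group with
matter, and the Poisson action.

\bigskip

First we specify the theories.
Let $G$ be a compact connected group and let $\g=\s\oplus\z$ be its
complexified Lie algebra, with semisimple part $\s$ and center $\z$.
The chiral multiplets form a representation $R$.
We write $T(a)$ for the action of $a\in\g$ on $M=\g\oplus R$, which is
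completely reducible.
The $G$ invariant vectors of $M$ are called {\it neutral}, and the vectors in
the sum of the nontrivial irreducible components are called {\it charged}.
An element $u\in\z$ with $T(u)=0$ is called a {\it sterile photon}.
We make two assumptions.

\begin{itemize}
\item[(a)]
The Lagrangian is a formal series $\cL=\sum_{n\ge0}\cL_n$, where $\cL_0$ is
the ordinary massless $N=1$ gauge theory for $G$ and $R$.
For $n\geq 1$, $\cL_n$ has degree $n$ in $\Theta^{\mu\nu}$.
It is a polynomial of dimension $4+2n$ in the component fields and their
derivatives, at least cubic in the fields.
It is Lorentz invariant if $\Theta$ is transformed as a tensor.
\item[(b)]
The action is invariant under local gauge and supersymmetry transformations
whose terms of lowest order in the fields are those of the free multiplets.
The other terms are arbitrary.
\end{itemize}
Here local means polynomial in derivatives at each order in $\Theta$.
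Auxiliary fields may appear with derivatives, since their propagators have no
poles and give only contact terms.
If $\cL$ is also a power series in masses or other dimensionful parameters, we
set these to zero, which preserves (b).
The actions of \cite{Te} satisfy both assumptions in the Wess-Zumino gauge.

The tree amplitudes obey the Ward identities of the free transformations
\cite{GrPen}, and we recall why the nonlinear terms do not matter.
Let $X$ be a sum of four free plane waves with generic momenta, and keep only
terms multilinear in them.
Let $X'$ be the quadratic correction which solves the field equation at second
order.
The four-point amplitude is the quartic part of $S[X+X']$.
This is unchanged by a cubic variation of the argument, because $X$ is a free
solution, and it is stationary under a quadratic variation, by the choice of
$X'$.
Hence (b) implies its invariance under the lowest order transformations of
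$X$.
For three-point amplitudes the same follows directly from the cubic part of
$\delta S=0$, for any complex on-shell momenta.

We take all particles outgoing and write $p_i=|i\rangle[i|$.
We denote gauge bosons by $g^\pm$, gauginos by $\lambda^\pm$, and the states of
the chiral multiplets by $\phi,\phi^\dagger,\psi^\pm$.
The supercharge $Q$ acts, with a factor $|i\rangle$, as
\begin{equation}
\lambda^+\to g^+,\qquad g^-\to\lambda^-,\qquad
\phi\to\psi^+,\qquad \psi^-\to\phi^\dagger ,
\end{equation}
and annihilates the other states.
The supercharge $\bar Q$ reverses the arrows with a factor $|i]$.
Applying $\langle4|Q$ to $(\lambda^+,g^+,g^+,g^-)$ and $\langle3|Q$ to
$(\lambda^+,g^+,\phi,\phi^\dagger)$, we obtain
\begin{equation}
\cA(g^+,g^+,g^+,g^-)=0,\qquad \cA(g^+,g^+,\phi,\phi^\dagger)=0
\label{ward}
\end{equation}
for generic momenta, at every order in $\Theta$.

\bigskip

Next we determine the form of the bosonic three-point amplitudes.
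It is enough to take the half-collinear kinematics
$|1\rangle=|2\rangle=|3\rangle=\xi$, $|1]+|2]+|3]=0$, since the other branch is
its complex conjugate.
We define
\begin{equation}
p\wedge q=-\frac{i}{2}\,p_\mu\Theta^{\mu\nu}q_\nu ,
\end{equation}
so that the $*$ product of two plane waves carries the factor $e^{p\wedge q}$.
In this kinematics $p_i\wedge p_j=\vartheta\,[ij]$, where $\vartheta$ is a
constant times $\Theta^{\alpha\beta}\xi_\alpha\xi_\beta$ and
$\Theta^{\alpha\beta}$ is the self-dual part of $\Theta$.

By gauge invariance the amplitude does not depend on the reference spinors of
the polarizations.
It can therefore be singular only where one of the spinors vanishes, which has
codimension two, and so it is a polynomial in $\xi$, $|1]$ and $|2]$.
Consider its term of order $n$ in $\Theta$, and let $h$ be the sum of the three
helicities.
The total degree in the spinors is $2+4n$ by dimension, and the degree in the
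square spinors exceeds that in $\xi$ by $2h$.
Thus the degree in $\xi$ is $2n+1-h$.
Now the $SL(2)$ invariants of $\xi$ and $\Theta^{\alpha\beta}$ are generated by
$\vartheta$ and $\det\Theta^{\alpha\beta}$, so this degree is even and at most
$2n$.
It follows that
\begin{equation}
h\ \mbox{is odd and}\ h\geq1 .
\label{hbound}
\end{equation}
For $h=1$ every $\Theta$ is used in a factor $\vartheta$.
The rest is an $SL(2)$ invariant of $|1]$ and $|2]$, so the term is a constant
times $\vartheta^n[12]^{n+1}$.

Applying $Q$ to $(\lambda^+,g^+,g^+)$ and $(\lambda^+,\phi^\dagger,\phi^\dagger)$
shows that $\cA(g^+,g^+,g^+)$ and $\cA(g^+,\phi^\dagger,\phi^\dagger)$ vanish.
Applying $\bar Q$ to $(g^+,\psi^+,\phi)$ and using the independence of $|1]$ and
$|2]$ shows that $\cA(g^+,\phi,\phi)$ vanishes.
The only bosonic amplitudes left which contain a gauge boson are
\begin{equation}
\cA(g^+_a,g^+_b,g^-)=[12]\;C(x)(a,b),\qquad
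\cA(g^+_a,\phi_v,\phi^\dagger)=[12]\;\rho(x)(a)\,v ,
\label{three}
\end{equation}
where $x=p_1\wedge p_2$, $a,b\in\g$ and $v\in R$.
We have raised the index of the third particle with the numerator of its
propagator.
Then $C(x):\g\otimes\g\to\g$ and $\rho(x):\g\to{\rm End}\,R$ are formal series
in $x$, and joining two vertices is composition of maps.
We have also removed a common constant, so that $C(0)(a,b)=[a,b]$ and
$\rho(0)=T$.
Bose symmetry gives $C(x)(a,b)=-C(-x)(b,a)$.
We extend $\rho$ to $M$ by $\rho(x)(a)b=C(x)(a,b)$.

Now we impose (\ref{ward}).
Take generic square spinors with $\sum_{i=1}^4|i]=0$, and put
$|i\rangle=\xi+\tau\zeta_i\eta$ with $\langle\xi\eta\rangle=1$ and
\begin{equation}
\zeta_2-\zeta_1=[34],\qquad \zeta_3-\zeta_2=[14],\qquad \zeta_1-\zeta_3=[24].
\end{equation}
These equations are consistent, and they imply
$\sum_{i=1}^3\zeta_i[4i]=0$.
Hence $\zeta_4$ can be chosen so that $\sum_{i=1}^4\zeta_i|i]=0$, and momentum
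is conserved for all $\tau$.
Up to a common factor, the denominators of the three channels are
\begin{equation}
\tau\,[12][34],\qquad \tau\,[23][14],\qquad \tau\,[31][24].
\label{den}
\end{equation}
For $\tau\neq0$ the identities (\ref{ward}) hold, so the residue at $\tau=0$
must vanish.
(We do not need the contributions supported at $\tau=0$ found in \cite{GLSSW}.)

With generic reference spinors the contact terms are regular at $\tau=0$.
In an exchange diagram the internal momentum $P$ becomes null and nonzero.
The currents at its two ends are conserved, so the numerator becomes a sum of
products of half-collinear three-point amplitudes.
Their values of $h$ add up to two, and by (\ref{hbound}) both equal one.
Thus only the amplitudes (\ref{three}) appear.

Let the first three particles carry $a,b\in\g$ and $v\in M$, and put
$x=p_1\wedge p_2$, $y=p_2\wedge p_3$, $w=p_1\wedge p_3$ at $\tau=0$.
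These are independent variables.
In the three channels the second vertex supplies $[P3]=[34]$, $[1P]=-[14]$ and
$[2P]=-[24]$, so the numerators are
\begin{align}
&\ \ [12][34]\;\rho(w+y)\big(C(x)(a,b)\big)v, \nonumber\\
&-[23][14]\;\rho(x+w)(a)\,\rho(y)(b)\,v, \\
&\ \ [31][24]\;\rho(y-x)(b)\,\rho(w)(a)\,v . \nonumber
\end{align}
Dividing by (\ref{den}) and adding, we obtain on $M$
\begin{equation}
\rho(x+w)(a)\,\rho(y)(b)-\rho(y-x)(b)\,\rho(w)(a)
=\rho(w+y)\big(C(x)(a,b)\big).
\label{J}
\end{equation}
At $\Theta=0$ this is $[T(a),T(b)]=T([a,b])$, which confirms the relative
normalization in (\ref{three}).
No quartic term in $\cL$ can compensate a violation of (\ref{J}).

\bigskip

We can now state the main result.
{\it Under the assumptions (a) and (b) there is a decomposition
$\g=\g_0\oplus\g_1\oplus\cdots\oplus\g_r$ into ideals, which is also a direct
sum for the product $C(x)$, and a decomposition of $M$ into $\rho$ invariant
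blocks, with the following properties.
The summand $\g_0$, which may be zero, is of type (III), and each of the others
is of type (I) or (II).}

\begin{itemize}
\item[(I)] {\it Moyal type.
There is a constant $\kappa_i\neq0$ such that $\g_i$ is the algebra of
$N_i\times N_i$ matrices and
\begin{equation}
C(x)(a,b)=e^{\kappa_ix}\,ab-e^{-\kappa_ix}\,ba .
\label{moyalC}
\end{equation}
For $N_i=1$ this holds modulo an ideal of sterile photons, which acts trivially
on every block containing charged fields.
If $\g_i$ acts on a block containing charged fields, the block consists of
copies of ${\bf N}_i$, or of $\bar{\bf N}_i$, or of a bi-fundamental shared with
a Moyal summand $\g_j$ having $\kappa_j=\kappa_i$.
The case $j=i$ is the adjoint.
No other summand acts on the block, and
\begin{equation}
\rho(x)(a)v=e^{\kappa_ix}\,av-e^{-\kappa_ix}\,va ,
\label{moyalR}
\end{equation}
where one of the two terms is absent for ${\bf N}_i$ and $\bar{\bf N}_i$.}

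\item[(II)] {\it Poisson type.
The summand $\g_i$ contains a sterile photon $\ep_i$ and has a linear
functional $\chi$, vanishing on commutators, with $\chi(\ep_i)=1$.
For $a,b\in\g_i$,
\begin{equation}
C(x)(a,b)=[a,b]+x\big(\chi(a)b+\chi(b)a\big)
\quad\mbox{modulo sterile photons.}
\label{poisC}
\end{equation}
If $\g_i$ acts on a block, no other summand does, and for charged $v$ in the
block
\begin{equation}
\rho(x)(a)v=T(a)v+x\,\chi(a)v\quad\mbox{modulo neutral fields.}
\label{poisR}
\end{equation}}

\item[(III)] {\it Undeformed type.
The statements (\ref{poisC}) and (\ref{poisR}) hold with $\chi=0$, and again no
other summand acts on a block on which $\g_0$ acts.}
\end{itemize}

We begin the proof with some consequences of (\ref{J}).
Let $a_m=\pa_x^m\rho(x)(a)|_{x=0}$, so that $a_0=T(a)$, and let
$a\circ b=\pa_xC(x)(a,b)|_{x=0}$, which is symmetric.
Setting $x=0$ in (\ref{J}) and in its $x$ derivative, we find
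\begin{align}
[a_m,b_n]&=[a,b]_{m+n}, \label{A}\\
a_{m+1}b_n+b_{n+1}a_m&=(a\circ b)_{m+n}. \label{B}
\end{align}
Comparing (\ref{B}) for $(m+1,n)$ and $(m,n+1)$ gives
$a_{m+2}b_n-b_{n+2}a_m=[a_{m+1},b_{n+1}]$.
By (\ref{A}) the right side equals $[a_m,b_{n+2}]$, and hence
\begin{equation}
a_{m+2}\,b_n=a_m\,b_{n+2}.
\label{C}
\end{equation}
Setting $w=y=0$ in (\ref{J}) gives
\begin{equation}
T\big(C(x)(a,b)\big)=\rho(x)(a)\,b_0-\rho(-x)(b)\,a_0 .
\label{D}
\end{equation}

For $u\in\z$ the operators $u_m$ commute with all $b_n$, by (\ref{A}).
On $\g$, where $u_1b=u\circ b$, this says that
\begin{equation}
u\circ C(x)(a,b)=C(x)(a,u\circ b)=C(x)(u\circ a,b).
\label{cent}
\end{equation}
In particular $(\z,\circ)$ is a commutative associative algebra and $\g$ is a
module over it.
Let $\ep_1,\dots,\ep_r$ be its primitive idempotents.
We put $\g_i=\ep_i\circ\g$, and we let $\g_0$ be the subspace annihilated by all
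$\ep_i\circ$.
By (\ref{cent}) this decomposition is a direct sum for $C(x)$.
The algebra $\z_0=\z\cap\g_0$ is nilpotent, and
$\z_i=\z\cap\g_i={\bf C}\ep_i\oplus\n_i$ with a nilpotent ideal $\n_i$.

On $\g_i$, for $i\geq1$, we have $(\ep_i)_1=1$.
Then (\ref{C}) gives $a_{m+2}=a_m(\ep_i)_3$ there.
Since $(\ep_i)_3$ commutes with $b_1$ and $b=b_1\ep_i$, it is the multiplication
$\omega_i\circ$ by the element $\omega_i=(\ep_i)_3\ep_i$ of $\z_i$.
We define $\kappa_i$ by
\begin{equation}
\omega_i=\pa_x^3C(x)(\ep_i,\ep_i)|_{x=0}\in\kappa_i^2\ep_i+\n_i ,
\label{omega}
\end{equation}
fixing once and for all one square root of each complex number.
We call $\g_i$ Moyal if $\kappa_i\neq0$ and Poisson if $\kappa_i=0$.

As blocks we take the joint generalized eigenspaces of the commuting operators
$u_m$, $u\in\z$, in each $\g_i$ and in $R$.
They are $\rho$ invariant.
Let $Y$ be a block and let $\mu_m(u)$ be the eigenvalue of $u_m$ on it.
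By (\ref{C}), either all $\mu_m$ vanish, in which case we put $\kappa=0$, or
$\mu_{m+2}=\kappa^2\mu_m$ for a unique $\kappa^2$.
For $i\geq1$ the summand $\g_i$ is itself a block, with $\kappa=\kappa_i$.

\bigskip

First we consider a block $Y$ with $\kappa\neq0$.
Some $u_n$ is invertible on $Y$, and (\ref{C}) gives $a_{m+2}=Ka_m$ with
$K=u_{n+2}u_n^{-1}$.
Let $k$ be the square root of $K$ which is a polynomial in $K$ and has the
single eigenvalue $\kappa$.
It commutes with all $a_m$, and
\begin{equation}
\rho(x)(a)=e^{kx}\ell_+(a)+e^{-kx}\ell_-(a),\qquad
\ell_\pm(a)=\tfrac12\big(a_0\pm k^{-1}a_1\big).
\label{lr}
\end{equation}
Inserting this in (\ref{J}) and separating the four exponentials
$e^{k(\pm w\pm y)}$, we find
\begin{align}
[\ell_+(a),\ell_-(b)]&=0, \label{comm}\\
\ell_\pm\big(C(x)(a,b)\big)&=
e^{\pm kx}\ell_\pm(a)\ell_\pm(b)-e^{\mp kx}\ell_\pm(b)\ell_\pm(a). \label{hom}
\end{align}
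Thus $\ell_\pm$ are representations of $\g$, and
$\ell_\pm(a\circ b)=\pm k\{\ell_\pm(a),\ell_\pm(b)\}$.

We note that for either sign
\begin{equation}
\ell_\pm(\z)=0\quad\Longrightarrow\quad \ell_\pm=0 .
\label{trace}
\end{equation}
Indeed, in this case $\ell_\pm(\g)=\ell_\pm(\s)$ is traceless.
The nilpotent part of $k$ commutes with everything and does not contribute to
traces, so the last relation gives $\Tr\ell_\pm(a)\ell_\pm(b)=0$.
By Cartan's criterion the semisimple algebra $\ell_\pm(\s)$ is solvable, hence
zero.

For $u\in\z$ we have $\ell_\pm(u\circ a)=\pm2k\,\ell_\pm(u)\ell_\pm(a)$.
The operators $\pm2k\,\ell_\pm(\ep_i)$ are therefore orthogonal idempotents.
Each has a single eigenvalue on $Y$, so each is $0$ or $1$.
It follows that $\ell_+$ is supported on one summand $\g_i$, and $\ell_-$ on one
summand $\g_j$.
If $i\geq1$, the third derivative of (\ref{hom}) with $a=b=\ep_i$ gives
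\begin{equation}
k^2=2k\,\ell_+(\omega_i),
\label{ksq}
\end{equation}
so $\kappa_i=\kappa$ and $\g_i$ is Moyal.
The same holds for $j\geq1$.
We cannot have $i=j=0$, for then all $u_m$ would be nilpotent on $Y$.
If $j=0$ and $i\geq1$, then $\ell_-=T$ on $\g_0$.
For $u\in\z_0$ this operator is both nilpotent and diagonalizable, so
$\ell_-(\z)=0$, and $\ell_-=0$ by (\ref{trace}).
The case $i=0$ is the same.
Hence only Moyal summands act on $Y$, at most two of them, and they have the
same $\kappa$.

To find the structure of a Moyal summand we take $Y=\g_i$ and define
\begin{equation}
ab=\ell_+(a)b=\tfrac12\big([a,b]+k^{-1}(a\circ b)\big).
\end{equation}
Then $\ell_-(a)b=-ba$, and (\ref{comm}) says that this product is associative.
Its unit is $2k\ep_i$ and its commutator is the Lie bracket.
Its center $\z_i$ is isomorphic to $(\z_i,\circ)$ by $u\mapsto2ku$, and so has
only one nonzero idempotent.
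Write $\g_i=S\oplus J$, with $S$ a semisimple subalgebra and $J$ the radical.
As a solvable Lie ideal, $J$ lies in the center.
The central idempotents of $S$ are then central in $\g_i$, so $S$ is a single
matrix algebra, of size $N_i$ say.
For $c\in J$ we have $c[a,b]=[ca,b]=0$.
If $N_i\geq2$, the commutators generate $S$ as an ideal, so $J=0$.
In this case $\n_i=0$, $k=\kappa_i$, and (\ref{lr}) is (\ref{moyalC}).
If $N_i=1$, then $\g_i=\z_i$ and $J=\n_i$, and (\ref{moyalC}) holds modulo
$\n_i$.

We return to a general block with $\kappa\neq0$.
For $u\in\n_i$ the operator $T(u)=\ell_+(u)+\ell_-(u)$ is nilpotent, hence zero.
If both $\ell_\pm$ are nonzero and supported on the same abelian summand, then
$T(\ep_i)=0$ as well, and $Y$ is neutral.
In every other case $\ell_\pm(\n_i)=0$, because either $\n_i=0$, or on $\g_i$
one of $\ell_\pm$ vanishes and the other equals $T$.
Then (\ref{ksq}), or its analogue for $\ell_-$, gives $k=\kappa$ exactly.
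By (\ref{comm}) and (\ref{hom}), $av=\ell_+(a)v$ and $va=-\ell_-(a)v$ are
commuting left and right actions of matrix algebras, each of them unital or
zero.
Such a space is a sum of fundamentals, of anti-fundamentals or of
bi-fundamentals, and (\ref{lr}) is (\ref{moyalR}).

\bigskip

Next we consider a block $Y$ with $\kappa=0$, so that $\mu_m=0$ for $m\geq2$.
We put $\chi=\mu_1$ on $\z$ and $\chi=0$ on $\s$.
By (\ref{B}) with $(m,n)=(1,0)$, $\chi$ is multiplicative on $(\z,\circ)$.
So it is either zero, or the unique character with $\chi(\ep_j)=1$ for one
$j\geq1$.
By (\ref{B}) with $(m,n)=(0,0)$ we have
$2\chi(\ep_i)\mu_0(\ep_i)=\mu_0(\ep_i)$, and therefore $T(\ep_i)=0$ on $Y$ for
all $i$.
Then (\ref{B}) becomes $(\ep_i)_1b_n=(\ep_i\circ b)_n$.
In particular $(\ep_i)_1$ is an idempotent, and it must be the scalar
$\chi(\ep_i)$.
Thus only $\g_0$ acts on $Y$ if $\chi=0$, and only $\g_j$ acts if
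$\chi(\ep_j)=1$.
In the second case the eigenvalues of (\ref{J}) with $a=b=\ep_j$ give
$\chi(C(x)(\ep_j,\ep_j))=x$, so $\kappa_j=0$ by (\ref{omega}).

Hence Moyal summands act only on blocks with $\kappa\neq0$, and the other
summands only on blocks with $\kappa=0$.
This shows that $\n_i$ is sterile for Moyal $\g_i$, which completes (I), and
that $\ep_j$ is sterile for Poisson $\g_j$.
It remains to prove (\ref{poisC}) and (\ref{poisR}).
We put $a'_m=a_m-\delta_{m1}\chi(a)$ for $m\geq1$.

We first show that $a'_m$ vanishes on every composition factor $Y'$ of $Y$ for
the algebra generated by the $a_m$.
We may assume that this algebra acts nontrivially on $Y'$.
By Burnside's theorem the identity on $Y'$ is a linear combination of nonempty
products of the $a_m$.
Let $K$ be the same combination with the index of the first factor of each
product raised by two.
By (\ref{C}) the shift can be moved through a product, so
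$Ka_m=a_{m+2}=a_mK$, and $K$ is a scalar.
The $u_m$ act on $Y'$ as the scalars $\mu_m(u)$.
If $K\neq0$, then $\mu_2=\mu_3=0$ forces all of them to vanish.
Since (\ref{lr})--(\ref{trace}) then apply to $Y'$, all $a_m$ would vanish,
contrary to our assumption.
So $K=0$ and $a_m=0$ on $Y'$ for $m\geq2$.
By (\ref{A}) the $a_1$ now span an abelian ideal in the Lie algebra spanned by
the $a_0$ and $a_1$.
A joint eigenspace of such an ideal is invariant, by the lemma used in the proof
of Lie's theorem, so the $a_1$ are scalars on $Y'$.
Then $[a,b]_1=[a_1,b_0]=0$, and $a_1=\chi(a)$ as claimed.
From (\ref{B}) on $Y'$ we also see that $\chi(a\circ b)=\chi(a)\chi(b)$ for all
$a,b\in\g$.

Now (\ref{D}) can be written on $Y$ as
\begin{equation}
T\Big(C(x)(a,b)-[a,b]-x\chi(a)b-x\chi(b)a\Big)
=\sum_{m\geq1}\frac{x^m}{m!}\big(a'_mb_0-(-1)^m\,b'_ma_0\big).
\label{E}
\end{equation}
The right side vanishes on the composition factors of $Y$.
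As a representation of $G$, $Y$ is the direct sum of these factors, so the left
side vanishes on $Y$ itself.
For $a,b$ in a summand of type (II) or (III), this applies to every block on
which the summand acts, and it proves (\ref{poisC}).

It also follows that the right side of (\ref{E}) vanishes on $Y$, so
$a'_ma_0=0$ for odd $m$.
Let $\h$ be a Cartan subalgebra of $\g$ and let $Y_\nu$ be the space of weight
$\nu$.
For $a,b\in\h$ the operator $a'_m$ preserves $Y_\nu$, and $a\circ b\in\h$, both
by (\ref{A}).
Let $\nu\neq0$.
For odd $m$, $a'_m$ vanishes on $Y_\nu$ when $\nu(a)\neq0$, and by linearity for
all $a\in\h$.
For even $m\geq2$, the relation (\ref{B}) with indices $(m-1,0)$ then reads on
$Y_\nu$
\begin{equation}
\nu(b)\,a_m+\delta_{m2}\,\chi(a)\chi(b)=\delta_{m2}\,\chi(a\circ b),
\end{equation}
so $a_m$ vanishes there too.

Fix $m\geq1$ and write $B(a)=a'_m$.
We have shown that $B(\h)$ annihilates all nonzero weight spaces.
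Thus $B(a)a_0=0$ for $a$ in any Cartan subalgebra, and by density for all $a$.
Polarizing, and using $[a_0,B(b)]=B([a,b])$, we get
\begin{equation}
B(a)b_0+B(b)a_0=0,\qquad a_0B(b)+b_0B(a)=0 .
\end{equation}
So $\Gamma(a,b,c)=a_0B(b)c_0$ is totally antisymmetric.
The charged vectors of weight zero are spanned by the vectors $T(E_\alpha)v$,
where $E_\alpha$ is the root vector of a positive root $\alpha$ and
$v\in Y_{-\alpha}$.
For $c\in\h$ and another positive root $\gamma$, antisymmetry gives two
expressions,
\begin{equation}
\Gamma(E_\gamma,c,E_\alpha)v
=\alpha(c)\,T(E_\gamma)B(E_\alpha)v
=-\gamma(c)\,B(E_\gamma)T(E_\alpha)v .
\end{equation}
If $\gamma\neq\alpha$ the two functions of $c$ are linearly independent, so this
vanishes.
If $\gamma=\alpha$ it vanishes by antisymmetry.
Therefore $B(c)T(E_\alpha)v$ has weight zero and is annihilated by all positive
root vectors, which means that it is neutral.
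Hence $B(c)$ maps charged vectors to neutral ones for $c$ in any Cartan
subalgebra, and by density for all $c\in\g$.
This is (\ref{poisR}), and the proof is complete.

The words ``modulo neutral fields'' cannot be dropped from the solution of
(\ref{J}).
For example, take $C(x)=C(0)$ with an adjoint $v$ and a singlet $v_0$.
Then $\rho(x)(a)v=[a,v]+x\,\Tr(av)\,v_0$, $\rho(x)(a)v_0=0$ solves (\ref{J}).
We do not classify such couplings to neutral fields.

\bigskip

We now turn to the consequences.
Suppose that every $U(1)$ subgroup of the center of $G$ acts nontrivially on the
matter.
Then there is no sterile photon and no Poisson summand.
The amplitudes (\ref{three}) for three gauge bosons, and for a gauge boson and
two charged scalars, are those of an ordinary gauge theory together with Moyal
theories having the groups and the matter listed in \cite{Te}.
No charged field connects the ordinary part with the Moyal part.

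If $G$ is semisimple, then $\g=\g_0$ and these amplitudes do not depend on
$\Theta$ at all.
The same is true for the minimal supersymmetric standard model.
There the hypercharge is not sterile, and a Moyal summand would contain it
together with at most one of $su(3)$ and $su(2)$.
The quark doublet would then be charged under both this summand and $\g_0$,
which is excluded.

In the models of \cite{JMSSW,BBG,CJSWW} the quadratic part of the
Seiberg-Witten map drops out of the on-shell cubic vertex.
Hence $C(x)(a,b)$ is the projection of $e^xab-e^{-x}ba$ onto $\g$, and its even
part is $\cosh x\,[a,b]$.
For a semisimple group, or for the standard model group with its matter, no
theory satisfying (a) and (b) has this vertex.
For $SU(N)$ with $N\geq3$ even the first order vertex
$a\circ b=\{a,b\}-\frac2N\Tr(ab)$ is excluded, whatever terms of higher order
are added.
One can see this directly.
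Acting on a Cartan subalgebra, (\ref{B}) with $(m,n)=(1,0)$ requires $\circ$ to
be associative there, whereas for diagonal traceless $a$ and $b$
\begin{equation}
(a\circ a)\circ b-a\circ(a\circ b)
=\frac4N\big(\Tr(ab)\,a-\Tr(a^2)\,b\big).
\end{equation}
The supersymmetric models of \cite{ArSaTu}, which use half-infinite Wilson
lines, are not local at each order and lie outside (a).

\bigskip

Finally we show that all three types occur.
The type (III) is the ordinary theory.
The type (I) is realized by the actions of \cite{Te}, for any complex
$\kappa_i\neq0$.
One replaces $\Theta$ by the real combination of $\Theta$ and its Hodge dual
whose self-dual part is $\kappa_i\Theta^{\alpha\beta}$.

For the type (II) let $G$ and $R$ be arbitrary, and add a $U(1)$ vector
superfield $U$ under which $R$ is not charged.
We write $\{f,f'\}_\Theta=\Theta^{\mu\nu}\pa_\mu f\pa_\nu f'$ and
$\hat f=i\{f,\,\cdot\,\}_\Theta$.
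The map $f\mapsto\hat f$ takes the bracket $i\{\ ,\ \}_\Theta$ to the commutator
of vector fields.
With a chiral parameter $\Lambda$ we define
\begin{equation}
e^{-2U}\to e^{-i\Lambda^\dagger}e^{-2U}e^{i\Lambda},\qquad
W_\alpha=\frac18\bar D\bar D\big(e^{2U}D_\alpha e^{-2U}\big),
\label{pg}
\end{equation}
where both formulas are expanded in nested commutators and each commutator is
replaced by $i\{\ ,\ \}_\Theta$.
This is the supersymmetric form of the Poisson limit of the noncommutative
$U(1)$ theory (see \cite{Ku} for the bosonic theory).
We have $\delta W_\alpha=\{\Lambda,W_\alpha\}_\Theta$, so the usual action
$S_U\propto\int d^4x\,d^2\theta\,W^\alpha W_\alpha+h.c.$ changes by a total
derivative.

To couple the other fields we use the following property of old minimal
supergravity \cite{SiGa,GGRS}.
The action of gauge and chiral multiplets has an extension
$S_{G,R}[H,\varphi]$, which depends on a real superfield $H=H^\mu i\pa_\mu$ and a
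chiral compensator $\varphi$, and which reduces to the flat action at $H=0$,
$\varphi=1$.
At each order in $H$ it is a local expression in flat superspace.
It is invariant under the gauge group $G$, and under
\begin{equation}
e^H\to e^{i\bar\Xi}e^He^{-i\Xi},\qquad
\Xi=\Xi^\mu i\pa_\mu,\qquad \bar D_{\dot\alpha}\Xi^\mu=0,
\label{sugra}
\end{equation}
where $\bar\Xi$ has the conjugate coefficients, the gauge and matter superfields
transform as scalars, and $\varphi^3$ transforms as a density.
We take
\begin{equation}
S=S_U+S_{G,R}\big[H=-2\hat U,\ \varphi=1\big].
\label{action}
\end{equation}
The transformation (\ref{pg}) induces (\ref{sugra}) with $\Xi=-\hat\Lambda$.
The coefficients $\Xi^\nu=-\Theta^{\mu\nu}\pa_\mu\Lambda$ are chiral and obey
$\pa_\nu\Xi^\nu=0$, so that $\varphi=1$ is preserved.
Hence (\ref{action}) is gauge invariant to all orders in $\Theta$.
Its supersymmetry is manifest, and in the Wess-Zumino gauge it satisfies (a) and
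(b).

The $\theta\sigma\bar\theta$ component of $H$ is the perturbation of the
vierbein.
Up to a diffeomorphism it gives the metric perturbation
$\Theta^{\mu\rho}F_\rho{}^\nu+\Theta^{\nu\rho}F_\rho{}^\mu$, times a nonzero
constant, where $F$ is the field strength of the photon.
This is the emergent metric known from the bosonic theory \cite{Ri}.
Its coupling to the stress tensor of the gauge bosons of $G$ gives the amplitude
$\cA(g_U^+,g^+,g^-)\propto\vartheta[12]^2=x\,[12]$, with one nonzero coefficient
for all of them.
The generator of the $U(1)$, suitably normalized, is therefore a unit for
$\circ$ on the whole gauge algebra.
The cubic self-coupling of $U$ contains only one bracket, so $\kappa=0$.
Thus the gauge algebra of (\ref{action}) is a single summand of the Poisson
type.

\bigskip

In this note we have classified the on-shell couplings of a gauge boson to two
charged bosons in local $N=1$ supersymmetric deformations of gauge theories, to
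all orders in $\Theta$.
They are of the Moyal, the Poisson or the undeformed type.
When there is no sterile photon, the only deformed couplings are those of the
$U(N)$ theories with fundamental, anti-fundamental, adjoint and bi-fundamental
matter, whatever the form of the transformations.
With one sterile photon we have obtained a deformed supersymmetric action for
every gauge group and every representation.

The analysis is classical and formal in $\Theta$.
It does not restrict invariants of higher order in the fields, such as
$\Theta^2\int d^4\theta\,W^2\bar W^2$, which can always be added to the ordinary
theory.
It would be interesting to apply the same residue to the Yukawa couplings, and
to determine which of the remaining couplings to neutral fields come from an
action.

\newpage

\end{document}
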